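\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\range}{Im}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\FF}{\mathfrak{F}}

\begin{document}

\title[Finitely many relative $\mathcal R$-classes]
{Short proofs for clones with finitely many relative $\mathcal R$-classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two operations on a finite set are equivalent relative to a clone $\cl C$ if each arises from the other by substituting members of $\cl C$ for its variables. Lehtonen and Szendrei determined when this equivalence has finitely many classes, both for clones defined by equivalence relations, permutations and subsets, and for maximal clones. We give short proofs of these two theorems. Their theory of labeled trees with a group action is replaced by one induction on the size of the base set.
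\end{abstract}

\maketitle

\section{Introduction}

Green's relation $\mathcal R$ identifies two elements of a monoid if each is a right multiple of the other. There is an analogue for operations of several variables. Given a clone $\cl C$ on a set $A$, call $f$ a \emph{$\cl C$-minor} of $g$ if $f=g(p_1,\dots,p_n)$ with $p_1,\dots,p_n\in\cl C$, and call two operations \emph{$\cl C$-equivalent} if each is a $\cl C$-minor of the other. For the clone of all operations, Henno~\cite{Henno} showed that the class of an operation is determined by its range. Lehtonen and Szendrei~\cite{LSd,LS} studied the following problem for finite $A$.

\begin{question}
Which clones belong to the set $\FF_A$ of those $\cl C$ for which $\cl C$-equivalence has finite index?
\end{question}

They proved in~\cite{LSd} that $\FF_A$ contains all discriminator clones. In~\cite{LS} they answered the question for every clone defined by equivalence relations, permutations and subsets, and used this to answer it for every maximal clone (see Table~\ref{table}). These are Theorems~4.1 and~7.1 of~\cite{LS}. They were applied to submaximal clones in~\cite{LSs}, and we know of no proofs other than the original ones. We prove both theorems in full, under the same numbers. The only result we quote is Rosenberg's list of the maximal clones, and Theorem~\ref{thm-eq} does not need it. We do not revisit the supplementary results of~\cite{LS} on subclones and intersections of maximal clones.

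The main simplification concerns the sufficiency part of Theorem~\ref{thm-eq}. In~\cite{LS} an operation is encoded by a tree with a group action and with labels from an ordered set. Minors are described by label-increasing homomorphisms, each tree is reduced to its core, and the cores are counted by analyzing stabilizers. This takes six lemmas and two corollaries. We instead let functions take values in an arbitrary finite set. Then the smallest equivalence relation can be factored out, at the cost of enlarging the set of values. A substitution on the quotient lifts back to $A$ because, on each orbit, the lift can be taken to be a tuple of projections. Such tuples commute with all permutations, so stabilizers never have to be compared.

The other maximal clones also need less work. One argument treats S{\l}upecki's clone and the central relations of arity $|A|-1$, without Jablonski\u{\i}'s lemma. One construction treats all $h$-regular relations with $h<|A|$, without the structure theorem for their polymorphisms quoted in~\cite[Lemma~6.2]{LS}.

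Several ingredients come from earlier work. The labels in Section~\ref{sec:eq} carry the same information as those of~\cite{LS}, and substitutions are already built orbit by orbit in~\cite[Section~3]{LSd}. Recording which labels occur in a block, but not how often, is the usual way to bound cores of bounded depth; see~\cite{NO} and~\cite[Lemma~4.13]{LS}. The necessity part of Theorem~\ref{thm-eq} is a condensed form of the argument in~\cite{LS}. Other sources are named where they are used.

\begin{table}[ht]
\begin{tabular}{|l|c|c|}
\hline
Relation $\rho$ & $\Pol\rho\in\FF_A$ & Theorem\\
\hline
bounded partial order & no & \ref{thm-order}\\
prime affine & no & \ref{thm-order}\\
prime permutation, equivalence relation, subset & yes & \ref{thm-eq}\\
central of arity $k-1$, or $k$-regular & yes & \ref{thm-large}\\
central of arity $h$, $2\le h\le k-2$ & no & \ref{thm-central}\\
$h$-regular, $h<k$ & no & \ref{thm-regular}\\
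\hline
\end{tabular}

\medskip
\caption{The maximal clones on a $k$-element set, $k\ge3$.}
\label{table}
\end{table}

\section{Preliminaries}

Throughout, $A$ is a finite nonempty set and $k=|A|$. We write $\bar a$ for a constant tuple $(a,\dots,a)$, $[\vect x]$ for the set of entries of a tuple $\vect x$, and $\cl P^+(A)$ for the set of nonempty subsets of $A$. Maps on $A$ act on tuples coordinatewise.

A \emph{clone} on $A$ is a set of operations $A^n\to A$ ($n\ge1$) that includes the projections and is closed under composition. A relation $\rho$ on $A$ induces coordinatewise a relation $\rho^n$ of the same arity on $A^n$. A map $\vect p\colon A^m\to A^n$ \emph{preserves} $\rho$ if it carries $\rho^m$ into $\rho^n$; equivalently, each of its $n$ components preserves $\rho$. The operations preserving a family $R$ of relations form a clone $\Pol R$. Subsets are viewed as unary relations, and permutations are identified with their graphs. Thus $\vect p$ preserves a permutation $\gamma$ if and only if $\vect p(\gamma\vect x)=\gamma\vect p(\vect x)$ for all $\vect x$, and it preserves all subsets if and only if $[\vect p(\vect x)]\subseteq[\vect x]$ for all $\vect x$.

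Let $\cl C$ be a clone on $A$. A \emph{$\cl C$-map} is a map $A^m\to A^n$ whose components lie in $\cl C$. For any set $K$ and functions $f\colon A^m\to K$, $g\colon A^n\to K$, write $f\le_{\cl C}g$ if $f=g\circ\vect p$ for some $\cl C$-map $\vect p$. This is a quasiorder, and $\equiv_{\cl C}$ denotes the associated equivalence relation. For $K=A$ these are the $\cl C$-minor relation and $\cl C$-equivalence. We will use two basic facts (cf.~\cite[Propositions~2.1 and~3.3]{LS}).

\begin{proposition}\label{basic}
Let $\cl C\in\FF_A$.
\begin{enumerate}[\rm(i)]
\item Every clone containing $\cl C$ is in $\FF_A$.
\item If, for each $n$, $F_n$ is a set of $n$-ary operations each having at most $b_n$ $n$-ary $\cl C$-minors, then $|F_n|/b_n$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
Enlarging $\cl C$ can only merge classes, which gives (i). Each class contains at most $b_n$ members of $F_n$, which gives (ii).
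\end{proof}

\begin{theorem}[Rosenberg~\cite{Rosenberg}]\label{thm-Rosenberg}
For $k\ge2$, a clone on $A$ is maximal if and only if it equals $\Pol\rho$, where $\rho$ is a bounded partial order, a prime affine relation, a prime permutation, a nontrivial equivalence relation, a central relation, or an $h$-regular relation.
\end{theorem}

The terms have the following meanings. A \emph{bounded} order has a least and a greatest element. A \emph{prime affine relation} is the graph of $x-y+z$ for an elementary abelian group on $A$. A \emph{prime permutation} has all its cycles of one prime length. The \emph{trivial} equivalence relations are equality and $A^2$.

A relation $\rho\subsetneq A^h$ is \emph{central} if it is invariant under permuting coordinates, contains all tuples with a repeated entry, and, for some \emph{central element} $c$, contains all tuples in which $c$ occurs. A tuple outside $\rho$ has $h$ distinct entries other than $c$, so $h\le k-1$. The unary central relations are the nonempty proper subsets.

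Let $h\ge3$ and $H=\{1,\dots,h\}$, and let $\iota$ be the set of tuples in $H^h$ with a repeated entry. A relation $\rho\subseteq A^h$ is \emph{$h$-regular} if it is the inverse image of $\iota^r$ under a surjection $\varphi\colon A\to H^r$, for some $r\ge1$. (This is the relation $\lambda_T$ of~\cite{LS}, where $T$ consists of the kernels of the components of $\varphi$.) Note that $h^r\le k$.

\section{Partial orders and affine relations}

For these two types,~\cite{LS} quotes a result of Lehtonen. We include a proof to keep the paper self-contained. Counting alternations along chains is a classical device (cf.~\cite{Markov}), and the affine case follows~\cite[Remark~3.7]{LS}.

\begin{theorem}[\cite{ULM}]\label{thm-order}
If $k\ge2$ and $\rho$ is a bounded partial order or a prime affine relation on $A$, then $\Pol\rho\notin\FF_A$.
\end{theorem}

\begin{proof}
Let $\rho$ be a bounded order. For an operation $f$, let $a(f)$ be the largest $l$ for which there is a chain $\vect x_0<\dots<\vect x_l$ with $f(\vect x_{i-1})\ne f(\vect x_i)$ for $1\le i\le l$. If $f=g\circ\vect p$ with $\vect p$ monotone, then $\vect p$ carries such a chain for $f$ to one for $g$. Hence $a$ is constant on each class. It is unbounded, since $A^n$ has a chain of $n+1$ elements, on which we may prescribe alternating values.

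Let $\rho$ be affine. An $n$-ary $p\in\Pol\rho$ satisfies $p(\vect x+\vect y)=p(\vect x)-p(\bar0)+p(\vect y)$. So it is determined by its values on the tuples with at most one nonzero coordinate, of which there are at most $kn$. Thus each of the $k^{k^n}$ operations of arity $n$ has at most $k^{kn^2}$ $n$-ary minors, and Proposition~\ref{basic}(ii) applies.
\end{proof}

\section{Equivalence relations}\label{sec:eq}

This section proves the first of the two classification theorems.

\begin{theorem}[\cite{LS}]\label{thm-eq}
Let $E$, $\Gamma$ and $\Sigma$ be sets of equivalence relations, permutations and nonempty subsets of $A$, respectively. Then $\Pol(E,\Gamma,\Sigma)\in\FF_A$ if and only if
\begin{enumerate}[\indent\rm(a)]
\item $E$ is a chain under inclusion, and
\item $\Gamma\subseteq\Pol E$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.}
Let $\cl C=\Pol(E,\Gamma,\Sigma)\in\FF_A$, and suppose that $\cl C$ preserves two incomparable equivalence relations $\alpha$ and $\beta$. If $\theta=\alpha\cap\beta$ has $t$ blocks, then $\alpha$ and $\beta$ have at most $t-1$ blocks each. Let $F_n$ consist of the $k^{t^n}$ operations $A^n\to A$ that are constant on the blocks of $\theta^n$. For $f\in F_n$ and a $\cl C$-map $\vect p\colon A^n\to A^n$, the minor $f\circ\vect p$ is determined by the $2n$ operations that the components of $\vect p$ induce on $A/\alpha$ and $A/\beta$. So $f$ has at most $k^{2n(t-1)^n}$ $n$-ary minors. Since $t^n-2n(t-1)^n\to\infty$, this contradicts Proposition~\ref{basic}(ii).

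Thus the equivalence relations preserved by $\cl C$ form a chain, which gives (a). For $\rho\in E$ and $\gamma\in\Gamma$, this chain contains both $\rho$ and $\{(\gamma a,\gamma b):(a,b)\in\rho\}$. These two relations have the same size, so they are equal. This gives (b).

\emph{Sufficiency.}
By (b), the group $G$ generated by $\Gamma$ lies in $\Pol E$. We have $\Pol(E,G,\cl P^+(A))\subseteq\Pol(E,\Gamma,\Sigma)$, so Proposition~\ref{basic}(i) reduces the assertion to the case $K=A$ of the next theorem.
\end{proof}

\begin{theorem}\label{thm-chain}
Let $E$ be a chain of equivalence relations on $A$, let $G\subseteq\Pol E$ be a group of permutations, and let $\cl C=\Pol(E,G,\cl P^+(A))$. For every finite set $K$, the functions $A^m\to K$ $(m\ge1)$ fall into finitely many $\equiv_{\cl C}$-classes.
\end{theorem}

\begin{proof}
We use induction on $|A|$, for all $E$, $G$ and $K$ at once. If $|A|=1$, the class of a function is determined by its only value.

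Let $|A|>1$. All operations preserve the trivial equivalence relations, so we may assume that $E$ contains $A^2$ and does not contain equality. Let $\theta$ be the least member of $E$, put $A'=A/\theta$, and write $\vect x'$ for the image of a tuple $\vect x$ modulo $\theta$. Each $\rho\in E$ contains $\theta$, so it is the inverse image of an equivalence relation $\rho'$ on $A'$. These relations form a chain $E'$. Each $\gamma\in G$ induces a permutation $\gamma'$ of $A'$, and these form a group $G'\subseteq\Pol E'$. Since $|A'|<|A|$, the theorem holds for $\cl C'=\Pol(E',G',\cl P^+(A'))$.

Given $f\colon A^m\to K$, define the \emph{label} of $\vect x\in A^m$ and a function $f'$ on $(A')^m$ by
\[
\ell_f(\vect x)=\bigl([\vect x],\,(f(\gamma\vect x))_{\gamma\in G}\bigr),
\qquad
f'(\vect u)=\{\ell_f(\vect x):\vect x'=\vect u\}.
\]
The values of $f'$ lie in the power set of $\cl P^+(A)\times K^G$, a finite set that depends on neither $f$ nor $m$. By induction, the functions $f'$ fall into finitely many $\equiv_{\cl C'}$-classes. It is therefore enough to prove the following.

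\begin{quote}
\textit{Claim.} If $f'\le_{\cl C'}g'$, then $f\le_{\cl C}g$.
\end{quote}

Let $f$ be $m$-ary and $g$ be $n$-ary, and let $f'=g'\circ\vect q$ for a $\cl C'$-map $\vect q$. We define $\vect p\colon A^m\to A^n$ on one $G$-orbit at a time. Choose a point $\vect x$ of the orbit. Since $\ell_f(\vect x)\in f'(\vect x')=g'(\vect q(\vect x'))$, there is $\vect y\in A^n$ with
\[
\vect y'=\vect q(\vect x')\qquad\text{and}\qquad\ell_g(\vect y)=\ell_f(\vect x).
\]
In particular $[\vect y]=[\vect x]$, so $\vect y=(x_{i_1},\dots,x_{i_n})$ for some indices $i_1,\dots,i_n$. Put
\[
\vect p(\vect z)=(z_{i_1},\dots,z_{i_n})\qquad\text{for all $\vect z$ in the orbit of $\vect x$.}
\]

On each orbit $\vect p$ is a tuple of projections, so it preserves all subsets and commutes with every member of $G$. Moreover, with $\vect x,\vect y$ as above and $\gamma\in G$,
\begin{gather*}
g(\vect p(\gamma\vect x))=g(\gamma\vect y)=f(\gamma\vect x),\\
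\vect p(\gamma\vect x)'=\gamma'\vect y'=\gamma'\vect q(\vect x')=\vect q((\gamma\vect x)').
\end{gather*}
The first line shows that $f=g\circ\vect p$. The second shows that $\vect p(\vect z)'=\vect q(\vect z')$ for all $\vect z\in A^m$. As $\vect q$ preserves each $\rho'\in E'$, it follows that $\vect p$ preserves its inverse image $\rho$. Hence $\vect p$ is a $\cl C$-map. This proves the Claim and the theorem.
\end{proof}

\section{Central relations}

From now on $k\ge3$. Unary central relations are covered by Theorem~\ref{thm-eq}, and we now settle the higher arities. For $c\in A$ put
\[
\sigma_c=\{\vect a\in A^{k-1}:[\vect a]\ne A\setminus\{c\}\},
\qquad
\iota_A=\{\vect a\in A^k:[\vect a]\ne A\}.
\]
By the definitions, $\sigma_c$ is the only central relation of arity $k-1$ with central element $c$, and $\iota_A$ is the only $k$-regular relation. The clone $\Pol\iota_A$ is \emph{S{\l}upecki's clone}; its membership in $\FF_A$ is credited to Lehtonen in~\cite{LSd}.

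We treat the two relations together. As in~\cite[Theorems~5.2 and~6.1]{LS}, we factor one operation through a transversal of the kernel of another, but we choose the transversal directly from the relation.

\begin{theorem}\label{thm-large}
If $\rho=\sigma_c$ or $\rho=\iota_A$, then $\Pol\rho\in\FF_A$.
\end{theorem}

\begin{proof}
Let $h$ be the arity of $\rho$. For an $m$-ary operation $f$, put $D_f=A\setminus\{f(\bar c)\}$ if $\rho=\sigma_c$, and $D_f=A$ if $\rho=\iota_A$. In both cases $|D_f|=h$. A \emph{witness} for $f$ is a tuple $(\vect x_1,\dots,\vect x_h)\in\rho^m$ with $\{f(\vect x_1),\dots,f(\vect x_h)\}=D_f$. Suppose that $\range f=\range g$, that $D_f=D_g$, and that both or neither of $f,g$ have a witness. These data take finitely many values, so by symmetry it suffices to show that $f$ is a minor of $g$.

Let $g$ be $n$-ary. Choose $s\colon\range g\to A^n$ with $g(s(a))=a$ for all $a$, such that
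\begin{itemize}
\item if $g$ has a witness, then $s$ maps $D_g$ onto the entries of one witness;
\item if $\rho=\sigma_c$, then $s(g(\bar c))=\bar c$.
\end{itemize}
The two requirements concern disjoint parts of $\range g$, so both can be met. The map $\vect p=s\circ f$ satisfies $f=g\circ\vect p$.

To see that $\vect p$ preserves $\rho$, take a tuple in $\rho^m$. If it is a witness for $f$, then its image under $\vect p$ is a rearrangement of the chosen witness for $g$. Otherwise two of its $f$-values coincide or one lies outside $D_f$. Then its image has a repeated entry, or $\rho=\sigma_c$ and the image has the entry $\bar c$. In every case the image lies in $\rho^n$.
\end{proof}

For the remaining arities we encode the length of a path. A similar device is used for intersections of maximal clones in~\cite[Lemmas~7.7 and~7.8]{LS}.

\begin{theorem}\label{thm-central}
If $\rho$ is a central relation of arity $h$ with $2\le h\le k-2$, then $\Pol\rho\notin\FF_A$.
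\end{theorem}

\begin{proof}
Name the elements of $A$ as $0,\dots,k-1$ so that $0$ is central and $(1,\dots,h)\notin\rho$. Call $\vect x,\vect y\in A^n$ \emph{adjacent} if $(\vect x,\vect y,\bar3,\dots,\bar h)\in\rho^n$; for $h=2$ there are no constant tuples here. For $n\ge2$ and $1\le i\le n$, let
\[
\vect e_i^n=(1,\dots,1,0,2,\dots,2)\in A^n,
\]
with $0$ in position $i$. Two such tuples fail to be adjacent exactly when, in some position, one has $1$ and the other has $2$. So $\vect e_i^n$ and $\vect e_j^n$ are adjacent if and only if $|i-j|\le1$. Since $h+1\in A$, we can define an $n$-ary operation by
\[
f_n(\vect x)=
\begin{cases}
1&\text{if $\vect x=\vect e_1^n$,}\\
0&\text{if $\vect x=\vect e_i^n$, $1<i<n$,}\\
2&\text{if $\vect x=\vect e_n^n$,}\\
u&\text{if $\vect x=\bar u$, $3\le u\le h$,}\\
h+1&\text{otherwise.}
\end{cases}
\]
Suppose that $f_m=f_n\circ\vect p$, where $\vect p$ preserves $\rho$. Then $\vect p(\bar u)=\bar u$ for $3\le u\le h$, so $\vect p$ preserves adjacency. Hence it maps $\vect e_1^m,\dots,\vect e_m^m$ to a walk from $\vect e_1^n$ to $\vect e_n^n$ within $\{\vect e_1^n,\dots,\vect e_n^n\}$. This forces $m\ge n$, so the $f_n$ are pairwise inequivalent.
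\end{proof}

\section{$h$-regular relations}

The case $h=k$ is part of Theorem~\ref{thm-large}. For $h<k$ we transfer the problem to the relation $\iota$ on $H=\{1,\dots,h\}$. It is classical that the idempotent operations preserving $\iota$ are projections (see~\cite{Lau}). We need only a small part of this fact, and prove it directly. Let $\vect v_i\in H^M$ have $1$ in position $i$ and $2$ elsewhere.

\begin{lemma}\label{lm-idem}
Let $h\ge3$. If $p\colon H^M\to H$ preserves $\iota$ and $p(\bar u)=u$ for all $u\in H$, then $p(\vect v_i)\ne2$ for at most one $i$.
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{eq-pair}
p(\vect x)\ne p(\vect y)\quad\Longrightarrow\quad
\{p(\vect x),p(\vect y)\}=\{x_l,y_l\}\ \text{ for some $l$.}
\end{equation}
Otherwise $\vect x$, $\vect y$ and the $h-2$ tuples $\bar u$ with $u\ne p(\vect x),p(\vect y)$ would form a member of $\iota^M$ on which $p$ takes $h$ distinct values. Taking $\vect y=\bar b$ with $b\ne p(\vect x)$ shows that $p(\vect x)\in[\vect x]$ for all $\vect x$.

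So if the lemma fails, then $p(\vect v_i)=p(\vect v_j)=1$ for some $i\ne j$. Let $\vect y$ have $2$ in position $i$ and $3$ elsewhere; then $p(\vect y)\in\{2,3\}$. The value $3$ violates~\eqref{eq-pair} for $\vect x=\vect v_i$, and the value $2$ violates it for $\vect x=\vect v_j$.
\end{proof}

\begin{theorem}\label{thm-regular}
If $\rho$ is an $h$-regular relation with $h<k$, then $\Pol\rho\notin\FF_A$.
\end{theorem}

\begin{proof}
As $h<k$, we may assume that $H\cup\{0\}\subseteq A$. The map $\varphi\colon A\to H^r$ defining $\rho$ gives coordinatewise a surjection $\varphi_n\colon A^n\to H^{rn}$, under which $\rho^n$ is the inverse image of $\iota^{rn}$. Define $g_n\colon H^{rn}\to A$ by $g_n(\bar u)=u$ for $u\in H$ and $g_n(\vect x)=0$ for nonconstant $\vect x$. Put $f_n=g_n\circ\varphi_n$.

Suppose that $f_m=f_n\circ\vect q$, where $\vect q$ preserves $\rho$. Choose a right inverse $s$ of $\varphi_m$. Then
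\[
\vect p=\varphi_n\circ\vect q\circ s\colon H^{rm}\to H^{rn}
\]
preserves $\iota$ and satisfies $g_m=g_n\circ\vect p$. This equation shows that $\vect p(\bar u)=\bar u$ for all $u\in H$, and that $\vect p(\vect v_i)\ne\bar2$ for $1\le i\le rm$. By Lemma~\ref{lm-idem}, each of the $rn$ components of $\vect p$ differs from $2$ on at most one $\vect v_i$. Hence $rm\le rn$, so the $f_n$ are pairwise inequivalent.
\end{proof}

\section{Maximal clones}

The preceding sections combine to give the second classification theorem.

\begin{theorem}[\cite{LS}]\label{thm-max}
Let $|A|=k\ge3$. The maximal clones in $\FF_A$ are exactly the clones $\Pol\rho$ where $\rho$ is
\begin{itemize}
\item a prime permutation,
\item a nontrivial equivalence relation,
\item a nonempty proper subset of $A$,
\item a central relation $\sigma_c$ of arity $k-1$, or
\item the relation $\iota_A$ defining S{\l}upecki's clone.
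\end{itemize}
\end{theorem}

\begin{proof}
A single permutation, equivalence relation or subset satisfies conditions (a) and (b) of Theorem~\ref{thm-eq} trivially, so the first three types give members of $\FF_A$. The last two do so by Theorem~\ref{thm-large}. By Theorem~\ref{thm-Rosenberg}, all these clones are maximal, and every other maximal clone is defined by a bounded order, a prime affine relation, a central relation of arity between $2$ and $k-2$, or an $h$-regular relation with $h<k$. Theorems~\ref{thm-order}, \ref{thm-central} and~\ref{thm-regular} show that none of those is in $\FF_A$.
\end{proof}

\end{document}
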